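# A short proof of the classification of tight Lagrangian homology spheres, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gorodski–Podestà classification of tight Lagrangian $\mathbb Z_2$-homology spheres in irreducible compact homogeneous Kähler manifolds. One linear identity shows that such a submanifold is both round and homogeneous, and elementary facts about roots then give the list. The original statement needs a correction: its unitary examples exist, and are tight, for non-Einstein metrics as well. We prove the corrected statement under the original hypotheses and show that it is sharp.

## 1. Introduction

Let $M=G/H$ be a simply connected irreducible compact homogeneous Kähler manifold of positive dimension, with $G$ a compact connected group of isometries. Following Oh [Oh], a compact Lagrangian submanifold $L\subset M$ is *tight* if $\#(L\cap gL)$ equals the sum of the $\mathbb Z_2$-Betti numbers of $L$ for every isometry $g$ close enough to the identity such that the intersection is transverse. It is *globally tight* if this holds for all isometries with transverse intersection.

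**Known results.** Oh [Oh] classified the tight Lagrangians of $\mathbb CP^n$, and Iriyeh and Sakai [IS] those of $S^2\times S^2$. Real flag manifolds are globally tight in their complexifications [IIOST]. Gorodski and Podestà [GP] classified the tight Lagrangian $\mathbb Z_2$-homology spheres in all $M$ as above. We know of no other proof of their theorem.

For $n\ge1$ and $p,q>0$, let $Z_n(p,q)$ be the set of Hermitian matrices of size $n+1$ with eigenvalues $p,0,\dots,0,-q$. Identifying $\mathfrak{su}(n+1)$ with Hermitian matrices modulo real scalars makes it an adjoint orbit, hence a Kähler manifold. It contains the sphere

$$\Sigma_n(p,q)=\left\{\begin{pmatrix}p-q&z^*\\ z&0\end{pmatrix}: z\in\mathbb C^n,\ |z|^2=pq\right\}.$$

**Theorem 1.** *Let $L\subset M$ be a compact tight Lagrangian submanifold with the $\mathbb Z_2$-homology of a sphere. Then $L$ is an orbit of a compact subgroup of $G$, and a biholomorphic homothety takes $(M,L)$ to one of the following pairs.*

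| | $M$ | $L$ | $L$ is an orbit of |
|---|---|---|---|
| (i) | $Q_n=SO(n+2)/SO(2)\times SO(n)$, $n\ge3$ | the standard real form $S^n$ | $SO(n+1)$ |
| (ii) | $Z_n(p,q)=SU(n+1)/S(U(1)\times U(1)\times U(n-1))$, $n\ge1$ | $\Sigma_n(p,q)\cong S^{2n-1}$ | $U(n)$ |
| (iii) | $Sp(n+2)/U(2)\times Sp(n)$, $n\ge1$ | $S^{4n+3}$ | $Sp(1)\times Sp(n+1)$ |
| (iv) | $F_4/T^1\cdot Spin(7)$ | $S^{15}$ | $Spin(9)$ |

*If $\dim_{\mathbb C}M\ge2$, any two such submanifolds of $M$ are congruent. Except in case (ii) with $p\ne q$, $L$ is the fixed point set of an antiholomorphic isometric involution of $M$.*

Theorem 1 of [GP] asserts in addition that in case (ii) one has $n\ge2$, the metric is Einstein, and the involution exists. **These additional assertions are false**, as the next result shows.

**Theorem 2.**

1. *Every sphere in Theorem 1 is a tight Lagrangian submanifold.*
2. *For $n\ge2$, $Z_n(p,q)$ is Einstein if and only if $p=q$. It is then the twistor space of $\mathrm{Gr}_2(\mathbb C^{n+1})$ with its standard Kähler–Einstein structure, which for $n=2$ is $SU(3)/T^2$.*
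3. *If $p\neq q$, then $\Sigma_n(p,q)$ is not globally tight, and no antiholomorphic isometry fixes it pointwise.*

Thus Theorem 1 is sharp. The two theorems also give the following.

**Corollary.** *If $\dim_{\mathbb C}M\ge2$, and either $L$ is globally tight or $M$ is Einstein, then the conclusion of [GP, Theorem 1] holds exactly as stated there.*

**What is new.** The proof in [GP] obtains roundness from the theory of taut embeddings. It obtains homogeneity from an extension of the Ohnita–Gotoh inequality and its equality case. It then quotes the classification of homogeneous spaces whose isotropy group is transitive on directions. Finally it uses real parabolic subgroups, a comparison of invariant complex structures, and a uniqueness theorem for Lagrangian orbits.

We keep only the first idea, due to Oh and used in [GP], of studying height functions. Roundness and homogeneity both follow from identity (2) in Section 3. The manifolds, the involution and uniqueness are read off by linear algebra in Section 5. The classification that [GP] quotes goes back to Wang [Wa] and Tits, and we prove what we need of it in Section 4. So Theorem 1 rests only on Sard's theorem and textbook facts about adjoint orbits and root systems.

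The spheres $\Sigma_n(p,q)$ are known as Gelfand–Cetlin fibres [NU, CKO], and Pabiniak [Pa] showed that $\Sigma_2(p,q)$ is displaceable for $p\ne q$. For $n=1$ they are Oh's latitude circles. Their tightness for $n\ge 2$ and $p\ne q$ appears not to have been noticed.

## 2. Adjoint orbits

We use the standard description of $M$ [Be, Chapter 8]. The Lie algebra $\mathfrak g$ is simple; let $\langle\,,\rangle$ be minus its Killing form. The moment map identifies $M$ with an adjoint orbit in $\mathfrak g$. On $T_xM=[\mathfrak g,x]$ the Kähler form and complex structure are

$$\omega_x([X,x],u)=\langle X,u\rangle,\qquad J_x=\operatorname{ad}_x\,(-\operatorname{ad}_x^2)^{-1/2}.\tag{1}$$

This applies in particular when $G$ is the identity component of the full isometry group.

By (1), automorphisms of $\mathfrak g$ map orbits to orbits by holomorphic isometries. Positive scalars do so by holomorphic homotheties, and $-1$ by antiholomorphic isometries.

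## 3. The submanifold is round and homogeneous

Let $L$ be as in Theorem 1. It is connected and its Betti numbers add up to $2$. For $X\in\mathfrak g$ define $h_X:L\to\mathbb R$ by $h_X(y)=\langle X,y\rangle$. All orthogonal complements below are taken in $\mathfrak g$.

**Lemma 3.** *A nondegenerate critical point of any $h_X$ is a global maximum or minimum.*

*Proof.* Suppose first that $h_X$ is a Morse function. Identify the normal bundle of $L$ with $T^*L$ by $\omega$. For small $t$, the submanifold $\exp(tX)L$ is, in a tubular neighbourhood, the graph of a section $s_t$ depending smoothly on $t$. We have $s_0=0$, and $\dot s_0=dh_X$ by (1). So $s_t/t\to dh_X$ in $C^1$. For small $t\neq0$, the section $s_t$ is therefore transverse to zero and has as many zeros as $dh_X$. By tightness, $h_X$ has exactly two critical points.

Now let $X$ be arbitrary, and suppose $h_X$ has a nondegenerate critical point whose value is strictly between $\min h_X$ and $\max h_X$. This property persists under small changes of $X$. By Sard's theorem we can make $h_X$ Morse by such a change. It then has at least three critical points, a contradiction. ∎

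Let $K$ be the identity component of the stabilizer of $L$ in $G$. Let $\mathfrak k$ be its Lie algebra, and put $V=\mathfrak k^\perp$.

**Proposition 4.** *The compact group $K$ is transitive on $L$. There are $r>0$ and a central element $\eta$ of $\mathfrak k$ such that*

$$L=\{\eta+v: v\in V,\ |v|=r\}.$$

*Proof.* Since $L$ is Lagrangian, (1) shows that $[X,x]\in T_xL$ if and only if $X\perp T_xL$. Hence

$$T_xL=[(T_xL)^\perp,x],\qquad \mathfrak k=\{X: h_X\text{ is constant}\}.$$

We claim that, for every $x\in L$,

$$(T_xL)^\perp=\mathfrak k\oplus\mathbb Rx.\tag{2}$$

All points of $L$ have the same norm, so $h_x$ has a strict maximum at $x$. Thus $x\perp T_xL$ and $x\notin\mathfrak k$. This gives the inclusion $\supset$ and shows that the sum is direct.

Conversely, let $X\perp T_xL$. For $c\in\mathbb R$ and $y\in L$ put

$$f_c(y)=\langle X+cx,\,y-x\rangle=\langle X,y-x\rangle-\tfrac c2|y-x|^2 .$$

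The point $x$ is critical for $f_c$, with Hessian $\operatorname{Hess}_xh_X-c\langle\,,\rangle$. This is nondegenerate for all but finitely many $c$, and for those $c$ Lemma 3 says that $f_c$ does not change sign. It follows that

$$y\mapsto 2\langle X,y-x\rangle/|y-x|^2$$

is constant on $L\setminus\{x\}$, since $f_c$ would change sign for every $c$ strictly between two of its values. Taking $c$ to be this constant gives $f_c\equiv0$, that is, $X+cx\in\mathfrak k$. This proves (2).

Bracketing (2) with $x$ gives $T_xL=[\mathfrak k,x]$. So every $K$-orbit in $L$ is open, and $K$ is transitive.

Counting dimensions in (2) gives $\dim V=\dim L+1$. All points of $L$ have the same $\mathfrak k$-component $\eta$, which is therefore fixed by $K$. Their $V$-components then have the same norm $r$. So $L$ is a compact submanifold of a connected sphere of the same dimension, and equals that sphere. ∎

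In particular, $K$ is transitive on the unit sphere of $V$.

## 4. The possible pairs

**Proposition 5.** *Let $G$ be compact and simple, and let $K$ be a proper closed connected subgroup that is transitive on the unit sphere of $V=\mathfrak k^\perp$. Then either $(\mathfrak g,\mathfrak k)$ is isomorphic to one of the standard symmetric pairs*

$$\begin{gathered}(\mathfrak{so}(n+2),\mathfrak{so}(n+1)),\ n\ge3;\qquad(\mathfrak{su}(n+1),\mathfrak u(n)),\ n\ge1;\\ (\mathfrak{sp}(n+2),\mathfrak{sp}(1)\oplus\mathfrak{sp}(n+1)),\ n\ge1;\qquad(\mathfrak f_4,\mathfrak{so}(9)),\end{gathered}$$

*or the following holds.*

(E) *The centre of $\mathfrak k$ is zero, and $\mathfrak g$ is $\mathfrak g_2$ or $\mathfrak{so}(7)$. The nonzero vectors of $V$ are conjugate to positive multiples of the highest weight of the representation $\mathbb R^7$ of $\mathfrak g_2$, respectively the spin representation $\mathbb R^8$ of $\mathfrak{so}(7)$.*

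*Proof.* Transitivity gives $[\mathfrak k,v]=V\cap v^\perp$ for $0\neq v\in V$. We regard roots as vectors in a Cartan subalgebra, and rescale the inner product when convenient.

If $\mathfrak a\subsetneq\mathfrak g$ is a subalgebra and $U=\mathfrak a^\perp$, then

$$\mathfrak g=U+[U,U].\tag{3}$$

Indeed, the right side is $\mathfrak a$-invariant and contains $[U,\mathfrak g]$, so it is a nonzero ideal.

Let $\mathfrak s$ be a Cartan subalgebra of $\mathfrak k$.

**Case I: no nonzero vector of $V$ commutes with $\mathfrak s$.** Then $\mathfrak s$ is a Cartan subalgebra of $\mathfrak g$, and $V$ is the sum of the real root planes of a set of roots $\Psi=-\Psi$. Applying $[\mathfrak k,v]=V\cap v^\perp$ to a vector in the plane of $\alpha$ gives:

$$\text{if }\alpha,\beta\in\Psi\text{ and }\beta\ne\pm\alpha,\text{ then }\alpha+\beta\text{ or }\alpha-\beta\text{ is a root of }\mathfrak k.\tag{4}$$

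*One root length.* Let roots have squared length $2$. By (4), no two roots of $\Psi$ are orthogonal. Write $\Psi=\{\pm\alpha_1,\dots,\pm\alpha_n\}$ with $\langle\alpha_1,\alpha_i\rangle=1$ for $i>1$. If $\langle\alpha_i,\alpha_j\rangle=-1$, then $\alpha_i+\alpha_j$ is a root of $\mathfrak k$ whose product with $\alpha_1$ is $2$. It would equal $\alpha_1\in\Psi$, which is impossible. So $\langle\alpha_i,\alpha_j\rangle=1$ for all $i\ne j$, and we may write $\alpha_i=e_0-e_i$ with $e_0,\dots,e_n$ orthonormal. By (3), the remaining roots are the $e_i-e_j$ with $i,j\ge1$. The pair is $(\mathfrak{su}(n+1),\mathfrak u(n))$.

*Two root lengths.* A unit vector in the plane of $\alpha$ is conjugate to $\alpha/|\alpha|$ inside the corresponding $\mathfrak{su}(2)$. So the vectors $\alpha/|\alpha|$, $\alpha\in\Psi$, are conjugate under $G$, hence under the Weyl group. Thus all roots of $\Psi$ have the same length. The long roots define a proper subalgebra, so by (3) the roots of $\Psi$ are short. Hence $\mathfrak k$ contains all long roots, and their reflections preserve $\Psi$. Also $\mathfrak k$ is a maximal subalgebra, because $V$ is irreducible.

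- In $B_m$ ($m\ge2$) and $G_2$, these reflections are transitive on the short roots up to sign. So $\Psi$ consists of all short roots. We get $(\mathfrak{so}(2m+1),\mathfrak{so}(2m))$ or $(\mathfrak g_2,\mathfrak{su}(3))$. The latter satisfies (E), since the highest weight of $\mathbb R^7$ is a short root.
- In $C_m$ ($m\ge3$), the relation "$i=j$, or $\pm e_i\pm e_j$ are roots of $\mathfrak k$" is an equivalence relation. So $\mathfrak k$ is block diagonal. By maximality there are two blocks, and by (4) one of them has size one.
- In $F_4$, these reflections have three orbits of short roots: the $\pm e_i$, and the $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even, or with an odd, number of minus signs. The Weyl group permutes the three orbits transitively. Each forms a $B_4$ with the long roots, and any two generate the third. So $\mathfrak k=\mathfrak{so}(9)$.

**Case II: some nonzero $v\in V$ commutes with $\mathfrak s$.** The map $X\mapsto[X,v]$ makes $V\cap v^\perp$ a quotient of the $\mathfrak s$-module $\mathfrak k/\mathfrak s$. Therefore the centralizer of $\mathfrak s$ is $\mathfrak s\oplus\mathbb Rv$, which is a Cartan subalgebra of $\mathfrak g$. Moreover, every nonzero $\mathfrak s$-weight of $\mathfrak g$ is a root of $\mathfrak k$ and has multiplicity one or two. In particular every root of $\mathfrak g$ restricts to a root of $\mathfrak k$, so $\mathfrak k$ has zero centre.

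Let $\alpha$ be a root with $\langle\alpha,v\rangle>0$. Its root space is not in $\mathfrak k^{\mathbb C}$, because $[v,\mathfrak k]\subset V$. So exactly one other root, call it $-\alpha'$, has the same restriction $\lambda$ to $\mathfrak s$. The vectors $\alpha+\alpha'$ and $\alpha-\alpha'$ are nonzero and restrict to $0$ and $2\lambda$. Neither is a root, so $\alpha\perp\alpha'$. Since $\alpha+\alpha'\in\mathbb Rv$ has positive product with both $\alpha$ and $\alpha'$, we conclude:

> The roots positive on $v$ split into orthogonal pairs, and the sum of each pair is a positive multiple of $v$.

By (3), applied to the centralizer of $v$, every root orthogonal to $v$ is a sum of two roots not orthogonal to $v$. So the paired roots span the Cartan subalgebra. There are at least two pairs, since otherwise the root system would be $A_1\times A_1$.

Let the squared root lengths be $1$ and $k\in\{1,2,3\}$. The sum of a pair has squared length $2$, $1+k$ or $2k$. Two such sums are parallel vectors of the root lattice, so their ratio is rational. No ratio of two distinct numbers among $2,1+k,2k$ is a rational square. Hence all pairs have the same sum $w$ and the same root lengths.

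*One root length.* Rescale so that roots have squared length $2$. The pairs are $e_0\pm e_i$ for $1\le i\le m$, where $m\ge2$, $e_0=w/2$ is a unit vector, and the $e_i$ are unit vectors orthogonal to $e_0$. For $i\ne j$ we have $e_i\ne\pm e_j$, and $1+\langle e_i,e_j\rangle$ is an integer, so $e_i\perp e_j$. The remaining roots are the $\pm e_i\pm e_j$. Thus

$$\mathfrak g=\mathfrak{so}(2m+2)=\mathbb Rv\oplus\mathfrak{so}(2m)\oplus(\mathbb R^2\otimes\mathbb R^{2m}).$$

Every nonzero $\mathfrak s$-weight of $\mathfrak g$ occurs exactly once in $\mathfrak k$. So $\mathfrak k$ is the sum of $\mathfrak{so}(2m)$ and a $2m$-dimensional submodule of the last summand. By Schur's lemma this submodule is $u\otimes\mathbb R^{2m}$ for some $u\in\mathbb R^2$. Hence $\mathfrak k$ is the standard $\mathfrak{so}(2m+1)$.

*Two root lengths.* The roots of each length span the Cartan subalgebra, so both lengths occur among the paired roots. The pairs are therefore $\{\beta_i,w-\beta_i\}$, with $\beta_i$ short, $\langle\beta_i,w\rangle=1$ and $\langle w-\beta_i,w\rangle=k$. For $i\ne j$,

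$$\langle\beta_i,w-\beta_j\rangle=1-\langle\beta_i,\beta_j\rangle>0 .$$

A positive product of a short and a long root equals $k/2$, and their difference is a short root. So $w-\beta_j-\beta_i$ is a short root. Its product with $w$ is $k-1>0$, so it is some $\beta_l$, and $k=2$.

It follows that the $\beta$'s are orthonormal and $w=\beta_i+\beta_j+\beta_l$. Since each $\beta$ has product $1$ with $w$, there are exactly three of them. So the root system has rank three, two lengths and three orthogonal short roots. It is $B_3$, and $w/2$ is the highest weight of the spin representation. This is (E). ∎

## 5. Proof of Theorem 1

By Proposition 4, $L$ is an orbit of a compact subgroup of the given group $G$. The other assertions do not involve $G$. So we now take $G$ to be the identity component of the full isometry group, and apply Propositions 4 and 5 to it.

**Case (E) does not occur.** In that case $\eta=0$, so up to scale $M$ is the adjoint orbit of the highest weight of $\mathbb C^N$, with $N=7$ or $8$. The moment map identifies it with the orbit of the highest weight line in $\mathbb CP^{N-1}$, which is a complex submanifold. This orbit lies in the invariant quadric $Q_{N-2}$, because vectors of nonzero weight are isotropic. Its complex dimension is the number of roots positive on the weight, namely $5$ or $6$. So $M=Q_{N-2}$, whose isometry algebra contains $\mathfrak{so}(N)\supsetneq\mathfrak g$. This is a contradiction.

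**The list.** In the three non-unitary pairs $\mathfrak k$ has zero centre. So $\eta=0$, and after scaling $L$ is the unit sphere of $V$.

For the orthogonal pair, $V=\{e_0\wedge u:u\perp e_0\}$. So $M$ is the Grassmannian $Q_n$ of oriented $2$-planes in $\mathbb R^{n+2}$, and $L$ consists of the planes containing $e_0$. This is (i).

For the symplectic pair and for $\mathfrak f_4$, Case I shows that $M$ is, up to scale, the orbit of a short root. Its centralizer is $U(2)\times Sp(n)$, respectively $T^1\cdot Spin(7)$, and $\dim V$ is $4n+4$, respectively $16$. These are (iii) and (iv).

For the unitary pair, Proposition 4 says that

$$L=\left\{\begin{pmatrix}a&z^*\\ z&0\end{pmatrix}:|z|=\rho\right\}$$

for some $a\in\mathbb R$ and $\rho>0$. The characteristic polynomial of these matrices is $t^{n-1}(t^2-at-\rho^2)$. Its nonzero roots are $p$ and $-q$, where $p,q>0$, $p-q=a$ and $pq=\rho^2$. This is (ii), and $\eta=0$ exactly when $p=q$.

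**The involution.** Suppose $\eta=0$, and let $\theta$ be the involution of the symmetric pair. The map $-\theta$ sends orbits to orbits and fixes $L$, so it preserves $M$. By Section 2 it is an antiholomorphic isometric involution of $M$. Its fixed point set is $M\cap V=L$.

**Congruence.** Let $L,L'\subset M$ be two such submanifolds, with $\dim_{\mathbb C}M\ge2$. The row of the table and the value of $n$ are determined by $\mathfrak g$ and $\dim M$. Indeed, the only repeated algebra is $\mathfrak{so}(6)=\mathfrak{su}(4)$, for which the complex dimensions are $4$ and $5$.

In rows (i), (iii) and (iv) there is a single model for each $n$. So a biholomorphic homothety of $M$ takes $L$ to $L'$, and it is an isometry because $M$ is compact.

In row (ii), both $\mathfrak k$ and $\mathfrak k'$ are stabilizers of lines in $\mathbb C^{n+1}$, since every automorphism of $\mathfrak{su}(n+1)$ is inner up to complex conjugation. After moving $L'$ by $G$ we have $\mathfrak k=\mathfrak k'$. As $n\ge2$, the numbers $p$ and $q$ are the upper and lower gaps between the three distinct eigenvalues of any point of $M$. They are thus the same for $L$ and $L'$, and $L=L'$. ∎

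## 6. Proof of Theorem 2

This section is not needed for Theorem 1. It uses a theorem of Onishchik [On, p. 244]: the isometry algebra of an adjoint orbit of a compact simple group $G$, with the Kähler structure (1), is $\mathfrak g$, except for $Sp(m+1)$ acting on $\mathbb CP^{2m+1}$, $SO(2m-1)$ acting on $SO(2m)/U(m)$, and $G_2$ acting on $Q_5$. So in each of our four models, all isometries near the identity come from $G$.

**Part 1.** In each model $G/K$ is a rank one symmetric space, and $L$ is a $K$-orbit. For $X,Y\in\mathfrak k$ and $x=\eta+v\in L$,

$$\omega_x([X,x],[Y,x])=\langle[X,Y],\eta+v\rangle=0,$$

because $\eta$ is central in $\mathfrak k$ and $v\perp\mathfrak k$. The table shows that $\dim M=2\dim L$. So $L$ is Lagrangian.

Suppose $\eta=0$. Any $g\in G$ can be written as $\exp(u)k$ with $u\in V$ and $k\in K$. Then $V\cap gV\neq0$: it contains $u$, and equals $V$ if $u=0$. The set $L\cap gL$ is the sphere of radius $r$ in this subspace. If the intersection is transverse it is finite, so it has exactly two points.

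Now let $L=\Sigma_n(p,q)$, with any $p,q>0$, and let $e_0,\dots,e_n$ be the standard basis. Then $gL$ consists of the matrices in $Z_n(p,q)$ whose Hermitian form vanishes on $(ge_0)^\perp$. After multiplying $g$ on the left by an element of $K$, we may assume that $ge_0$ is proportional to $\cos\phi\,e_0+\sin\phi\,e_1$, with $0\le\phi\le\pi/2$.

If $\phi=0$, then $gL=L$ and the intersection is not transverse. If $\phi>0$, evaluate the form on the basis $-\sin\phi\,e_0+\cos\phi\,e_1,\ e_2,\dots,e_n$ of $(ge_0)^\perp$. This shows that $L\cap gL$ is given by

$$z_2=\dots=z_n=0,\qquad|z_1|^2=pq,\qquad 2\cos\phi\,\operatorname{Re}z_1=(p-q)\sin\phi.\tag{5}$$

There are exactly two solutions when $|p-q|\tan\phi<2\sqrt{pq}$, and this holds for $g$ near the identity. So $L$ is tight.

**Part 2.** The orbit through $\xi$ is Einstein exactly when $\xi$ is a multiple of the sum of the roots positive on $\xi$ [Be, Chapter 8]. For $\xi=\operatorname{diag}(p,0,\dots,0,-q)$ that sum is a positive multiple of $\operatorname{diag}(1,0,\dots,0,-1)$. For $n\ge2$, the two are proportional modulo scalars if and only if $p=q$. In that case $Z_n(p,q)$ is, up to scale, the orbit of the highest root. This orbit is the twistor space of $\mathrm{Gr}_2(\mathbb C^{n+1})$ [Wo].

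**Part 3.** Let $p\ne q$. For $\phi=\pi/2$ the system (5) has no solution, so $L$ is not globally tight.

Suppose an antiholomorphic isometry $\tau$ fixes $L$ pointwise. Its action on Killing fields is an automorphism $\theta$ of $\mathfrak g$. Since $\tau^*\omega=-\omega$, formula (1) shows that $\langle\theta X,\tau x\rangle+\langle X,x\rangle$ is constant in $x\in M$, for each $X$. Both terms have mean zero, because the barycentre of $M$ is fixed by $G$ and hence is $0$. So $\tau=-\theta|_M$.

It follows that $\theta=-1$ on the linear span $\mathbb R\eta+V$ of $L$. Being an automorphism, $\theta$ is then $+1$ on $[\eta,V]\subset V$. So $[\eta,V]=0$, and $\eta$ is central in $\mathfrak g$. Hence $\eta=0$, contradicting $p\ne q$. ∎

**Remark.** The Einstein condition enters [GP] in the proof of Lemma 2 there. An invariant real form of a module $V_2\oplus V_2^*$ is taken to be $\{(v,v^*)\}$, but it can be $\{(v,cv^*)\}$ for any $c\ne0$. The Lagrangian condition then determines $|c|$ and does not restrict the metric.
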